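\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\newtheorem{pr}[tm]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[tm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbf D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Large deviations for Watanabe's pullbacks of delta functions
under an arbitrary drift
\footnote{{\bf Mathematics Subject Classification:} 60F10, 60H07, 60L20, 60J60.
{\bf Keywords:} large deviation principle, Malliavin calculus, rough path theory,
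pinned diffusion process, singular control.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the rough path lifts of Donsker--Watanabe delta functions for a
degenerate diffusion with small noise and a drift of order one.
If the Stratonovich drift does not depend on the noise parameter, the lifts satisfy
a large deviation principle, and the weak H\"ormander condition at the starting
point is enough. The rate function is the lower semicontinuous envelope of the
energy restricted to regular controls.
In particular, the lower bound of Ben Arous and L\'eandre for the density is
always the true limit.
For drifts that depend on the parameter, we prove the principle with the usual
rate function up to step three, and we show that in step four it can fail for
every rate function.
\end{abstract}

\section{Introduction}

A large deviation principle (LDP) for Watanabe's pullbacks of delta functions
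was announced by Takanobu and Watanabe \cite{tw} and proved two decades later by
Inahama \cite{in}, who lifted these measures to the geometric rough path space.
In that theorem the strong H\"ormander condition holds at every point, the noise
has size $\ve$ and the drift has size $\ve^2$.
It is therefore a short time result.
For the Freidlin--Wentzell scaling, where the drift survives in the limit,
\cite[Remark 2.6]{in} regards an extension as probably impossible.

Let us recall what is known.
LDPs for pinned diffusions were obtained by Hsu \cite{hsu} on Riemannian manifolds,
by Inahama \cite{in2} for general drifts under ellipticity at the starting point,
and by Bailleul \cite{bai} and Inahama \cite{in3} on compact sub-Riemannian
manifolds in the short time scaling.
For a hypoelliptic equation with a drift of order one, there is a difficulty already with the total mass,
which is the density $p^\ve(a)$ of the end point.
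Under the strong H\"ormander condition, Ben Arous and L\'eandre
\cite[Theorem III.1]{bal} proved
\begin{equation}\label{bal.ineq}
-\Lambda_\reg\le\liminf_{\ve\searrow0}\ve^2\log p^\ve(a)
\le\limsup_{\ve\searrow0}\ve^2\log p^\ve(a)\le-\Lambda .
\end{equation}
Here $\Lambda$ is the infimum of the energy over the controls that reach $a$.
For $\Lambda_\reg$ the infimum is restricted to regular controls, at which the
end point map is a submersion.
They also found an example with $\Lambda<\Lambda_\reg$.
De Marco and Friz \cite{df} extended this to $\ve$-dependent drifts and studied
marginal densities, and the same pair of bounds appears in recent work on
equations with jumps \cite{zh}.
To our knowledge, the limit has been identified only in examples or under additional
hypotheses on the controls.

In this paper we close this gap, at the level of rough paths.
For any drift independent of $\ve$ we prove a full LDP, whose rate function is the
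relaxation of the energy of regular controls.
In particular, the limit in \eqref{bal.ineq} exists and equals $-\Lambda_\reg$.
We need only a subexponential bound on the inverse Malliavin covariance,
which follows from the weak H\"ormander condition at the starting point.
For $\ve$-dependent drifts we obtain the LDP with the usual rate function in three
situations. One of them contains the main theorem of \cite{in}, and another allows
any drift in step at most three.
Finally, we show that no LDP holds for general $\ve$-dependent drifts in step four.

The lower estimate follows the method of \cite{bal,in}.
The new part is the upper estimate.
We show that, up to probability roughly $e^{-E/\ve^2}$, the end point of a
diffusion is \emph{exponentially} close to the set reachable with energy $E$.
The proof uses the weighted $L^2$ method of Gaffney and Davies (see \cite{dav,gri}),
with a value function in the weight.
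We apply this to the diffusion together with its Malliavin covariance.
The outcome is a control which misses $a$ by much less than the size of its
covariance, and Newton's method turns it into a regular control that hits $a$.

The paper is arranged as follows.
Section 2 states the results.
Section 3 treats the skeleton ODE, and Section 4 collects the tools from Malliavin
calculus and rough path theory.
The lower and upper estimates are proved in Sections 5 and 6.
Section 7 completes the proof of the positive results, and Section 8 contains the
counterexamples.

\section{Setting and Main results}

Let $(\mathcal W,\cH,\mu)$ be the classical Wiener space over $\R^d$ on the time interval $[0,1]$.
We write $\|h\|$ for the norm of $\cH$ and call $\|h\|^2/2$ the energy of $h$.
We consider vector fields $V_1,\dots,V_d$ and $V_0^\ve$ $(0\le\ve\le1)$ on $\R^n$,
and write $V_0=V_0^0$.

\medskip\noindent
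{\bf (A1)}: The vector fields are smooth. Their values at the origin and their
derivatives of each order $\ge1$ are bounded uniformly in $\ve$.
Moreover, $V_0^\ve\to V_0$ locally uniformly as $\ve\searrow0$.

\medskip\noindent
Fix $x\in\R^n$ and consider the Stratonovich equation
\begin{equation}\label{sde}
dX_t^\ve=\ve\sum_{i=1}^dV_i(X^\ve_t)\circ dw^i_t+V_0^\ve(X_t^\ve)\,dt,
\qquad X^\ve_0=x .
\end{equation}
Let $\Pi:\R^n\to\R^l$ be the projection onto the first $l$ coordinates, and set
$Y^\ve=\Pi X_1^\ve$.
We denote by $\sigma_F$ the Malliavin covariance matrix of $F$, and by
$\|\cdot\|_{q,k}$ the norm of the Sobolev space $\D_{q,k}$.

\medskip\noindent
{\bf (A2)}: For small $\ve$, $Y^\ve\in\D_\infty(\R^l)$ is non-degenerate in the sense
of Malliavin, and for all $q\in(1,\infty)$ and $k\ge1$,
\[
\limsup_{\ve\searrow0}\ve^2\log\bigl(\|Y^\ve\|_{q,k}
+\|(\det\sigma_{Y^\ve})^{-1}\|_{L^q}\bigr)\le0 .
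\]

We say that the \emph{weak H\"ormander condition} holds at $x$ if the vectors
\[
[V_{i_1},[\cdots[V_{i_{k-1}},V_{i_k}]\cdots]](x),\qquad
k\ge1,\quad 0\le i_1,\dots,i_{k-1}\le d,\quad 1\le i_k\le d,
\]
span $\R^n$. The condition is called \emph{strong} if the index $0$ is not needed.
The weak condition at $x$ gives (A2), with bounds polynomial in $1/\ve$, by the
estimates of Kusuoka and Stroock \cite[Section 2]{ks}.
The same is true if $V_0^\ve=\ve^2\hat V_0$ and the weak condition holds with $\hat V_0$
in place of $V_0$.
Indeed, in both cases $n$ of the brackets formed from $\ve V_1,\dots,\ve V_d,V_0^\ve$
have determinant at $x$ bounded below by a power of $\ve$.
(These bounds are classical when the It\^o coefficients have bounded derivatives,
for instance for bounded fields. They are used for fields of linear growth in
\cite[Section 6]{in}.)

Fix $a\in\R^l$. By Sugita's theorem \cite{su}, the positive Watanabe distribution
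$\delta_a(Y^\ve)$ is a finite measure $\theta^\ve_{x,a}$ on $\mathcal W$.
Its total mass is the value $p^\ve(a)$ of the smooth density of $Y^\ve$.
Let $G\Omega=G\Omega^B_{\alpha,4m}(\R^d)$ be the geometric rough path space with
Besov topology, where $m$ is a positive integer and
\begin{equation}\label{besov}
\frac13+\frac1{4m}<\alpha<\frac12-\frac1{4m}.
\end{equation}
The rough path lift $\cL:\mathcal W\to G\Omega$ is defined quasi-surely, and we write
$\mathbf W=\cL(w)$. As in \cite{in}, we set
\[
\mu^\ve_{x,a}=(\ve\cdot\cL)_*\theta^\ve_{x,a},\qquad
\hat\mu^\ve_{x,a}=\mu^\ve_{x,a}/p^\ve(a)\quad\text{if }p^\ve(a)>0 .
\]

For $h\in\cH$ and $0\le\ve\le1$, let $\phi^\ve(h)$ solve the skeleton ODE
\begin{equation}\label{ode}
d\phi_t=\sum_{i=1}^dV_i(\phi_t)\,dh^i_t+V_0^\ve(\phi_t)\,dt,\qquad\phi_0=x,
\end{equation}
and put $\psi^\ve(h)=\Pi\phi^\ve_1(h)$. The superscript is omitted when $\ve=0$. Define
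\[
\cM=\{h\mid\psi(h)=a\},\qquad
\cM^\ve_\reg=\{h\mid\psi^\ve(h)=a,\ D\psi^\ve(h)\text{ is surjective}\}.
\]
We use three rate functions on $G\Omega$. They are infinite outside $\cL(\cH)$, and
\begin{align*}
I(\cL(h))&=\|h\|^2/2\ \text{ if }h\in\cM,\qquad I(\cL(h))=\infty\ \text{ otherwise},\\
I_\reg(\cL(h))&=\inf\Bigl\{\liminf_{j\to\infty}\|h_j\|^2/2\ \Big|\
h_j\in\cM_\reg,\ h_j\rightharpoonup h\Bigr\},\\
I_*(\cL(h))&=\inf\Bigl\{\liminf_{j\to\infty}\|h_j\|^2/2\ \Big|\
\ve_j\searrow0,\ h_j\in\cM^{\ve_j}_\reg,\ h_j\rightharpoonup h\Bigr\}.
\end{align*}
Here $\rightharpoonup$ is weak convergence in $\cH$ and $\inf\emptyset=\infty$.
We will see that all three are good and that $I\le I_*\le I_\reg$.
The function $I$ is the one used in \cite{in}. Note that
\[
\inf I_\reg=\Lambda_\reg:=\inf\{\|h\|^2/2\mid h\in\cM_\reg\}.
\]

Our main result is the following.

\begin{tm}\label{tm.main}
Assume {\bf (A1)}, {\bf (A2)} and \eqref{besov}.

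\noindent{\rm (i)} For every Borel set $A\subset G\Omega$,
\[
-\inf_{A^\circ}I_\reg\le\liminf_{\ve\searrow0}\ve^2\log\mu^\ve_{x,a}(A)
\le\limsup_{\ve\searrow0}\ve^2\log\mu^\ve_{x,a}(A)\le-\inf_{\bar A}I_* .
\]

\noindent{\rm (ii)} Suppose that $V_0^\ve$ does not depend on $\ve$ or, more generally,
that $V_0^\ve-V_0=\sum_{i=1}^dc_i^\ve V_i$ with smooth functions $c_i^\ve$ that tend to $0$
locally uniformly. Then $I_*=I_\reg$, so that $\{\mu^\ve_{x,a}\}$ satisfies an LDP with
the good rate function $I_\reg$.

\noindent{\rm (iii)} Let the dependence on $\ve$ be arbitrary, and suppose that one of the
following holds.
\begin{itemize}
\item[{\rm (a)}] The strong H\"ormander condition holds at $x$, and near $x$ we have
$V_0=\sum_{i=1}^dc_iV_i$ with smooth $c_i$ (for example, $V_0=0$).
\item[{\rm (b)}] The fields $V_i$, $[V_i,V_j]$, $[V_i,[V_j,V_k]]$, $[V_0,V_i]$
$(1\le i,j,k\le d)$ span $\R^n$ at $x$.
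\item[{\rm (c)}] The weak H\"ormander condition holds at $x$, and $a$ lies outside a certain
meagre subset of $\R^l$ determined by $x,V_0,\dots,V_d$.
\end{itemize}
Then $I_\reg=I_*=I$, so that $\{\mu^\ve_{x,a}\}$ satisfies an LDP with the good rate function $I$.

\noindent{\rm (iv)} In cases {\rm (ii)} and {\rm (iii)}, if $\cM_\reg\ne\emptyset$, then
$\{\hat\mu^\ve_{x,a}\}$ satisfies an LDP with the good rate function $I_\reg-\Lambda_\reg$.
\end{tm}

Theorem 2.1 of \cite{in} is contained in case (a), with $V_0^\ve=\ve^2\hat V_0$.
Case (b) covers every drift when $V_1,\dots,V_d$ are bracket generating of step at most
three at $x$. Part (ii) has the following consequence.

\begin{co}\label{co.pin}
Let $V_0,\dots,V_d$ be of class $C_b^\infty$ and satisfy the weak H\"ormander condition
at $x$, and let $V_0^\ve=V_0$. Then, for every $l$ and every $a\in\R^l$,
\[
\lim_{\ve\searrow0}\ve^2\log p^\ve(a)=-\Lambda_\reg .
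\]
If $\Lambda_\reg<\infty$, the laws of $X^\ve$ pinned by $Y^\ve=a$ satisfy an LDP on the space
of $\beta$-H\"older paths, $1/3<\beta<1/2$, with the good rate function
\[
\gamma\mapsto\inf\{I_\reg(\cL(h))\mid\phi(h)=\gamma\}-\Lambda_\reg .
\]
\end{co}

One would like to have an LDP, with some rate function, for every drift that is smooth
in $(\ve,x)$. This is false, and step three is the exact threshold.

\begin{tm}\label{tm.no}
There are systems of the following two kinds, with $C_b^\infty$ coefficients and $l=1$, which satisfy
{\bf (A1)} and {\bf (A2)} and for which $\ve^2\log p^\ve(a)$ has no limit in $[-\infty,\infty]$.

\noindent{\rm (i)} $V_0^\ve=V_0+\ve^2\hat V_0$, and the brackets of $V_1,\dots,V_d$ of length
at most four span at every point. Neither $\{\mu^\ve_{x,a}\}$ nor $\{\hat\mu^\ve_{x,a}\}$
satisfies an LDP with speed $\ve^{-2}$, whatever the rate function.

\noindent{\rm (ii)} $V_0^\ve=\ve^2\hat V_0$, and $\hat V_0,V_1,\dots,V_d$ satisfy the weak
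H\"ormander condition at every point. The family $\{\mu^\ve_{x,a}\}$ satisfies no LDP with
speed $\ve^{-2}$.
\end{tm}

\begin{re}
Section 8 also contains two further examples.
In the first, $I=0$ and $1/2\le I_\reg<\infty$ at the same rough path, so that $I_\reg$ is not
obtained by restricting the energy to a subset.
The second shows that ``$\le0$'' in (A2) cannot be weakened to ``$<\infty$''.
\end{re}

\section{Skeleton ODE}

\subsection{Basic properties}

We use the following consequences of Gronwall's lemma.
On a bounded subset of $\cH$, the paths $\phi^\ve(h)$ and the first two derivatives of
$\psi^\ve$ are bounded uniformly in $\ve$.
On such a set, $\psi^\ve\to\psi$ and $D\psi^\ve\to D\psi$ uniformly, and $\psi$ is weakly
continuous. Since the norm is weakly lower semicontinuous, it follows that $I\le I_*$.

\begin{lm}\label{lm.newton}
Let $F:\cH\to\R^l$ be $C^1$, with $DF$ being $L$-Lipschitz on the closed unit ball about $g$.
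Suppose that $DF(g)DF(g)^*\ge\lambda^2\,\mathrm{Id}$ with $0<\lambda\le L$, and that
$|F(g)-a|\le\lambda^2/(4L)$.
Then there is $g'$ such that $F(g')=a$, $DF(g')$ is surjective and
$\|g'-g\|\le2|F(g)-a|/\lambda$.
\end{lm}

\begin{proof}
The right inverse $T=DF(g)^*(DF(g)DF(g)^*)^{-1}$ has norm at most $1/\lambda$.
On the ball $|y|\le2|F(g)-a|$ we have $\|Ty\|\le\lambda/(2L)$, and hence
$\|\mathrm{Id}-DF(g+Ty)T\|\le1/2$.
So $y\mapsto y-F(g+Ty)+a$ is a contraction of this ball into itself.
Take $g'=g+Ty$ for its fixed point $y$. Then $F(g')=a$ and $DF(g')T$ is invertible.
\end{proof}

In particular,
\begin{equation}\label{stable}
\text{every $h\in\cM_\reg$ is the norm limit, as $\ve\searrow0$, of some
$h^\ve\in\cM_\reg^\ve$.}
\end{equation}
A diagonal argument then gives $I_*\le I_\reg$.

Fix a measurable function $u:[0,1]\to\{0,\mathbf e_1,\dots,\mathbf e_d\}$ that takes each of these
values on a set of positive measure in every interval.
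The next lemma is a deterministic version of the usual proof of H\"ormander's theorem.

\begin{lm}\label{lm.bang}
Assume the weak H\"ormander condition at $x$. If $\dot h=u$ on $[0,\tau]$ for some $\tau>0$,
then $D\phi_T(h)$ is surjective for every $T\in[\tau,1]$.
\end{lm}

\begin{proof}
Let $J_t$ be the Jacobian of \eqref{ode} with $\ve=0$, and put $Q^W_t=J_t^{-1}W(\phi_t)$ for a
vector field $W$. Then
\[
D\phi_T(h)\la k\ra=J_T\sum_{i=1}^d\int_0^TQ^{V_i}_t\,dk_t^i,\qquad
\dot Q^W_t=Q^{[V_0,W]}_t+\sum_{i=1}^d\dot h^i_t\,Q_t^{[V_i,W]}.
\]
If $D\phi_T(h)$ is not surjective, there is $v\neq0$ with $\la v,Q^{V_i}\ra\equiv0$ on $[0,\tau]$
for $1\le i\le d$.
Suppose that $\la v,Q^W\ra\equiv0$ on $[0,\tau]$ for some $W$, and differentiate.
By the choice of $u$, the continuous functions $\la v,Q^{[V_0,W]}\ra$ and
$\la v,Q^{[V_0,W]}+Q^{[V_i,W]}\ra$ vanish on dense sets, hence identically.
By induction, evaluating at $t=0$, $v$ is orthogonal to every bracket in the H\"ormander
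condition. This is a contradiction.
\end{proof}

\subsection{Density of regular controls}

\begin{pr}\label{pr.dense}
In each of the cases {\rm (a), (b), (c)} of Theorem \ref{tm.main}, $\cM_\reg$ is dense in $\cM$ for the
norm of $\cH$.
\end{pr}

The loop used for (a) is the device of \cite[Proposition 3.1]{in}; see also \cite[Section 3]{bal}.
The rescaled commutators used for (b) are adapted from Agrachev and Lee \cite{al}, who proved
that the optimal cost is continuous in step three.

\begin{proof}
Let $h\in\cM$. We write $\varphi(z,k)$ for the solution of the equation without drift,
started at $z$ and controlled by $k$.
Note that if $D\phi_T(h')$ is surjective for some $T$, then so is $D\psi(h')$.

\smallskip
(a) Choose $T>0$ so that on $[0,T]$ the path $\phi(h)$ stays in an open set where $V_0=\sum c_iV_i$.
We modify $\dot h$ only on $[0,T]$.
Put $k=h+\int_0^\cdot c(\phi_t(h))\,dt$, so that $\varphi(x,k)=\phi(h)$.
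For $k'$ near $k$, the map $S(k')=k'-\int_0^\cdot c(\varphi_t(x,k'))\,dt$ is $C^1$ and satisfies
$S(k)=h$ and $\phi(S(k'))=\varphi(x,k')$.
It is therefore enough to approximate $k$ by controls $k'$ for which
$\varphi_T(x,k')=\varphi_T(x,k)$ and $D\varphi_T(x,k')$ is surjective.

Let $\dot k'_t=u_t$ on $[0,\tau]$ and $\dot k'_t=-u_{2\tau-t}$ on $[\tau,2\tau]$.
On $[2\tau,T]$, let $k'$ run through $k$ with time rescaled affinely.
The solution is back at $x$ at time $2\tau$, so the end point is unchanged.
Lemma \ref{lm.bang}, applied with zero drift, gives surjectivity.
Finally, $k'\to k$ in norm as $\tau\searrow0$.

\smallskip
(b) Choose a point $t_0\in(0,1)$ at which $h$ is differentiable, so small that the spanning
condition holds at $x_0=\phi_{t_0}(h)$. Put $B=V_0+\sum_j\dot h^j_{t_0}V_j$.
Each $[B,V_i]-[V_0,V_i]$ is a combination of brackets of length two.
Hence we can choose $W_1,\dots,W_n$, forming a basis at $x_0$, among the fields $[B,V_i]$ and the
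brackets of $V_1,\dots,V_d$ of length at most three.

Let $P_t$ be the flow of \eqref{ode}, with $\ve=0$ and control $h$, from time $t_0$ to time $t$.
The pulled back fields $g_i^t=P_t^*V_i$ satisfy
$\partial_tg_i^t=P_t^*[V_0+\sum_j\dot h_t^jV_j,V_i]$.
By the Cauchy--Schwarz inequality, $\int_{t_0}^t(1+|\dot h|)=o((t-t_0)^{1/2})$. Therefore,
locally in every $C^k$ norm,
\begin{equation}\label{pull}
g_i^t=V_i+(t-t_0)[B,V_i]+o(t-t_0)\qquad\text{as }t\searrow t_0 .
\end{equation}

For $k\in\cH$ and small $\rho>0$, define $k^\rho\in\cH$ by
$\dot k^\rho_t=\rho^{-1}\dot k_{(t-t_0)/\rho^2}$ on $[t_0,t_0+\rho^2]$ and $\dot k^\rho=0$ elsewhere.
Then $\|k^\rho\|=\|k\|$ and
$\phi_{t_0+\rho^2}(h+k^\rho)=P_{t_0+\rho^2}(y_\rho(k))$, where $y_\rho(k)$ is the value at $s=1$
of the solution of
\[
dy_s=\rho\sum_ig_i^{t_0+\rho^2s}(y_s)\,dk^i_s,\qquad y_0=x_0 .
\]
Insert \eqref{pull} and apply Gronwall's lemma to this equation and to its linearization. We get
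\begin{equation}\label{expand}
y_\rho(k)=\varphi_1(x_0,\rho k)+\rho^3\sum_i[B,V_i](x_0)\int_0^1s\,dk^i_s+o(\rho^3),
\end{equation}
in the $C^1$ sense on bounded sets of $k$.

Fix $\delta\in(0,1)$. For $\xi\in\R^n$ with $|\xi|\le\delta$, we construct a polygonal path
$k=k(\rho,\xi)$ on $n+d$ consecutive time slots of equal length.
\begin{itemize}
\item In slot $j\le n$, if $W_j$ is a bracket of $V_1,\dots,V_d$ of length $\ell$, then $k$ runs through
the usual commutator polygon of $W_j$ (a segment if $\ell=1$), spending equal times on the sides.
The sides that belong to the last letter of $W_j$ have signed length $\rho^{3/\ell-1}\xi_j$, and
the others have length $\rho^{3/\ell-1}\delta$.
If $W_j$ is one of the $[B,V_i]$, then $k$ is constant in this slot.
\item In slot $n+i$, $k$ goes out and back along $\mathbf e_i$. The signed height is chosen so that
$\int_0^1s\,dk_s^i$ equals $\xi_j$ if $W_j=[B,V_i]$ for some $j$, and equals $0$ otherwise.
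\end{itemize}
Then $k$ is affine in $\xi$, with $\|k\|\le C\delta$ and $\|\partial_\xi k\|\le C$, where $C$ depends
only on $n$ and $d$.

The last $d$ slots do not affect $\varphi_1(x_0,\rho k)$.
By the commutator formula for flows, a polygon in slot $j$ contributes
$\pm\rho^3\delta^{\ell-1}\xi_jW_j(x_0)+O(\rho^4)$ to it, in the $C^1$ sense in $\xi$.
By \eqref{expand}, the map
\[
\xi\mapsto\rho^{-3}\bigl(y_\rho(k(\rho,\xi))-x_0\bigr)
\]
thus converges in $C^1(\{|\xi|\le\delta\})$ to an invertible linear map as $\rho\searrow0$.
For small $\rho$ it has a zero at which its derivative is invertible.
The corresponding control $h+k^\rho$ lies in $\cM_\reg$ and within distance $C\delta$ of $h$.

\smallskip
(c) By Lemma \ref{lm.bang}, the points at which $D\psi$ is surjective are dense in $\cH$.
Let $K\subset\cH$ be a closed ball. Then $\psi(K)$ is compact.
The image $O_K$ of the interior points of $K$ at which $D\psi$ is surjective is open in $\R^l$ and dense in
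$\psi(K)$. Hence $\psi(K)\setminus O_K$ is closed and nowhere dense.
Let the exceptional set be the union of these sets over the balls with rational radius and with
centre in a countable dense set.
If $a$ is not exceptional, every such ball that contains $h$ meets $\cM_\reg$.
\end{proof}

\section{Preliminaries}

Throughout, $\chi:\R\to[0,1]$ is a smooth even function that equals $1$ on $[-1,1]$ and
vanishes outside $(-2,2)$.

\subsection{Preliminaries from Malliavin calculus}

We refer to \cite{iw,nu} for the general theory. For $G\in\D_\infty$, the function
\[
p^\ve_G(y)=\E[G\,\delta_y(Y^\ve)]
\]
is the continuous density of the image of $G\,d\mu$ under $Y^\ve$.
Moreover, $p^\ve_G(a)$ is the integral against $\theta^\ve_{x,a}$ of the quasi-continuous
modification of $G$; see \cite{su}.

\begin{lm}\label{lm.ibp}
Assume {\bf (A2)}. Let $G_\ve\in\D_\infty$ satisfy
$\limsup_{\ve\searrow0}\ve^2\log\|G_\ve\|_{q,l}\le\kappa<\infty$ for every $q\in(1,\infty)$. Then
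\[
\limsup_{\ve\searrow0}\ve^2\log|p^\ve_{G_\ve}(a)|\le\kappa
+\limsup_{\ve\searrow0}\ve^2\log\mu(G_\ve\ne0).
\]
\end{lm}

\begin{proof}
Integrating by parts once in each coordinate gives
$p^\ve_{G_\ve}(a)=\E[\mathbf 1_{\{Y^\ve>a\}}H_\ve]$, where the inequality is coordinatewise
\cite[Section 2.1]{nu}.
Here $H_\ve$ is linear in $G_\ve,DG_\ve,\dots,D^lG_\ve$. Its coefficients are polynomials in
$(\det\sigma_{Y^\ve})^{-1}$ and in derivatives of $Y^\ve$ and $LY^\ve$, where $L$ is the
Ornstein--Uhlenbeck operator.
By (A2) and Meyer's inequalities, $\limsup\ve^2\log\|H_\ve\|_{L^q}\le\kappa$ for every $q$.
Since $D$ is a local operator, $H_\ve=0$ almost surely on $\{G_\ve=0\}$. Hence
$|p^\ve_{G_\ve}(a)|\le\|H_\ve\|_{L^q}\,\mu(G_\ve\ne0)^{1-1/q}$. Let $q\to\infty$.
\end{proof}

The next lemma is a form of the familiar localization on the Malliavin determinant
(compare \cite[Section 6]{tw}). The functionals $F_j$ need not be non-degenerate.

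\begin{lm}\label{lm.lsc}
Let $F_j\to F$ in $\D_\infty(\R^l)$ and $0\le G_j\to G$ in $\D_\infty$, with $F$ non-degenerate.
Suppose that the image of $G_j\,d\mu$ under $F_j$ is bounded by $p_j(y)\,dy$, where $p_j$ is continuous.
If $y_j\to y$, then $\liminf_jp_j(y_j)\ge\E[G\,\delta_y(F)]$.
\end{lm}

\begin{proof}
Put $\beta_k(s)=\chi(s/k)(1-\chi(ks))$, and let $\nu_j$ be the image of
$G_j\beta_k(\det\sigma_{F_j})\,d\mu$ under $F_j$.
Because $\beta_k$ vanishes near $0$, integration by parts bounds the Fourier transform of $\nu_j$ by
$C_k(1+|\xi|)^{-l-1}$, uniformly in $j$. These Fourier transforms converge pointwise.
So $\nu_j$ has a continuous density, which is at most $p_j$ and converges uniformly to
$\E[G\beta_k(\det\sigma_F)\delta_{\cdot}(F)]$.
Finally, $\beta_k(\det\sigma_F)\to1$ in $\D_\infty$ as $k\to\infty$, because $\det\sigma_F$ has all
positive and negative moments.
\end{proof}

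\subsection{Preliminaries from rough path theory}

For $\mathbf u,\mathbf v\in G\Omega$ put
\[
\Xi_{\mathbf v}(\mathbf u)=\iint_{0\le s<t\le1}
\frac{|\mathbf u^1_{s,t}-\mathbf v^1_{s,t}|^{4m}+|\mathbf u^2_{s,t}-\mathbf v^2_{s,t}|^{2m}}
{(t-s)^{1+4m\alpha}}\,ds\,dt .
\]
The sets $\{\Xi_{\mathbf v}<R\}$, $R>0$, form a base of neighbourhoods of $\mathbf v$.
We use the following facts, for which see \cite[Sections 4.2 and 6]{in} and \cite{fv,in2,lqz}.

\begin{itemize}
\item[(R1)] The map $\cL$ is $\infty$-quasi-continuous. We have $\cL(w+h)=\tau_h\cL(w)$, and the Young translation
$(\mathbf v,h)\mapsto\tau_h\mathbf v$ is continuous on $G\Omega\times\cH$.
\item[(R2)] $\Xi_{\mathbf v}(\ve\mathbf W)$ belongs to the sum of the Wiener chaoses of order at most $4m$,
and its Sobolev norms are bounded in $\ve$.
\item[(R3)] Under $\mu$, $\ve\mathbf W$ satisfies an LDP on $G\Omega$. The good rate function
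$I_{\rm Sch}$ equals $\|h\|^2/2$ at $\cL(h)$ and is infinite outside $\cL(\cH)$.
\item[(R4)] If $\alpha'>\alpha$ also satisfies \eqref{besov}, then bounded subsets of
$G\Omega^B_{\alpha',4m}(\R^d)$ are precompact in $G\Omega$.
For a bounded sequence in $\cH$, $h_j\rightharpoonup h$ if and only if $\cL(h_j)\to\cL(h)$.
\item[(R5)] For $C_b^\infty$ coefficients, the solution of a rough differential equation is jointly continuous
in the driving rough path and the vector fields.
When the driver is $(\ve\mathbf W,t)$, it is the quasi-continuous modification of the Stratonovich solution.
\end{itemize}

For $U\subset G\Omega$ let
$e^\ve(U)=\inf\{\|h\|^2/2\mid h\in\cM^\ve_\reg,\ \cL(h)\in U\}$. By (R4),
\begin{equation}\label{envelope}
I_\reg(\mathbf w)=\sup_Ue^0(U),\qquad
I_*(\mathbf w)=\sup_U\liminf_{\ve\searrow0}e^\ve(U),
\end{equation}
where $U$ runs over the open neighbourhoods of $\mathbf w$.
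Hence $I_\reg$ and $I_*$ are lower semicontinuous. So is $I$, by the weak continuity of $\psi$.
All three dominate $I_{\rm Sch}$, and are therefore good.

\section{Lower estimate}

By \eqref{envelope}, it suffices to prove that
\begin{equation}\label{low}
\liminf_{\ve\searrow0}\ve^2\log\mu^\ve_{x,a}(U)\ge-\|h\|^2/2
\end{equation}
whenever $U$ is open, $h\in\cM_\reg$ and $\mathbf h=\cL(h)\in U$.
Let $h^\ve\to h$ be as in \eqref{stable}.

Multiply all the vector fields by a smooth compactly supported function that equals $1$ within distance $2$ of the
path $\phi(h)$. Let $\tilde X^\ve$ and $\tilde Y^\ve$ correspond to the truncated fields.
By (R5), we can choose $R>0$ with $\{\Xi_{\mathbf h}\le2R\}\subset U$ and with the following property.
For small $\ve$, on the event $\{\Xi_{\mathbf h}(\ve\mathbf W)\le2R\}$, the path $\tilde X^\ve$ stays within
distance $1$ of $\phi(h)$.
On that event $Y^\ve=\tilde Y^\ve$ almost surely.
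With $G=\chi(\Xi_{\mathbf h}(\ve\mathbf W)/R)$, (R1) and (R2) give
$\mu^\ve_{x,a}(U)\ge p^\ve_G(a)$.

Define
\[
F_\ve(w)=\frac{\tilde Y^\ve(w+h^\ve/\ve)-a}{\ve},\qquad
G_\ve(w)=\chi(\la h^\ve,w\ra)\,\chi\bigl(\Xi_{\mathbf h}(\tau_{h^\ve}(\ve\mathbf W))/R\bigr),
\]
where $\la h^\ve,w\ra$ is the Wiener integral.
By the Cameron--Martin formula, for every bounded Borel function $f\ge0$,
\begin{equation}\label{cm}
\E[Gf(Y^\ve)]=\E[Gf(\tilde Y^\ve)]\ge
\exp\Bigl(-\frac{\|h^\ve\|^2}{2\ve^2}-\frac2\ve\Bigr)\,\E[G_\ve f(a+\ve F_\ve)].
\end{equation}

We now identify the limits of $G_\ve$ and $F_\ve$.
By (R1), $\Xi_{\mathbf h}(\tau_{h^\ve}(\ve\mathbf W))\to0$ almost surely.
These variables lie in a fixed finite sum of chaoses, so they converge to $0$ in $\D_\infty$.
Thus $G_\ve\to\chi(\la h,w\ra)$ in $\D_\infty$.

Next, consider the truncated equation with drift index $\ve$, driven by $sw+h^\ve$ for $0\le s\le1$.
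Its coefficients are bounded in $C_b^\infty$ and $h^\ve$ is bounded in $\cH$.
By the standard moment estimates \cite[Section V.10]{iw}, the second derivative in $s$ of its solution is bounded in
every Sobolev norm, uniformly in $s$ and $\ve$.
Since $\psi^\ve(h^\ve)=a$, Taylor's formula in $s$ gives
\[
F_\ve=D\psi^\ve(h^\ve)\la w\ra+O(\ve)\longrightarrow F:=D\psi(h)\la w\ra
\qquad\text{in }\D_\infty(\R^l).
\]
The Gaussian vector $F$ is non-degenerate because $h$ is regular.

By \eqref{cm}, Lemma \ref{lm.lsc} applies along any sequence $\ve\searrow0$, and it yields
\[
\liminf_{\ve\searrow0}\ve^l\exp\Bigl(\frac{\|h^\ve\|^2}{2\ve^2}+\frac2\ve\Bigr)p^\ve_G(a)
\ge\E[\chi(\la h,w\ra)\,\delta_0(F)].
\]
The right hand side is positive, since $\la h,w\ra$ is a centred Gaussian variable
conditionally on $F=0$. This proves \eqref{low}.

\section{Upper estimate}

\subsection{Distance from the reachable set}

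No bracket condition is used in this subsection.
Let $A_0,\dots,A_d$ be smooth vector fields on $\R^N$ that vanish outside the ball $B_\Lambda$ of radius
$\Lambda$ about the origin. Let $Z^\ve_t(y)$ and $\zeta_t(y,h)$ be the solutions, started at $y$, of
\[
dZ=\ve\sum_{i=1}^dA_i(Z)\circ dw^i+A_0(Z)\,dt,\qquad
d\zeta=\sum_{i=1}^dA_i(\zeta)\,dh^i+A_0(\zeta)\,dt .
\]
Fix $z$ with $|z|\le\Lambda-1$ and $E>0$, and set
$\cR_E=\{\zeta_1(z,h)\mid\|h\|^2/2\le E\}$.

\begin{pr}\label{pr.key}
For every $q\ge2$ there is a constant $C$, depending only on $q,N,d,\Lambda,E$ and a bound for the
$C^2$ norms of the $A_i$, such that for all $\ve,r\in(0,1]$,
\[
\mu\bigl(\dist(Z_1^\ve(z),\cR_E)>r\bigr)\le C\bigl(r^{-N}e^{-E/\ve^2}+r^q\bigr).
\]
\end{pr}

\begin{proof}
Let $L\ge1$ be a Lipschitz constant of $\zeta_1(\cdot,h)$ valid for all $h$ of energy at most $E$.
By enlarging $C$ we may assume $r\le1/(4L)$. Write $\varrho(y)=\dist(y,\cR_E)$.
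Choose a Lipschitz function $g:\R^N\to[0,E]$ and a smooth function $f_1:\R^N\to[0,1]$ with compact
support in $B_{\Lambda+1}$ such that
\begin{align*}
g&=E\ \text{ on }\{\varrho\le r/4\},& g&=0\ \text{ on }\{\varrho\ge r/2\},\\
f_1&=0\ \text{ on }\{\varrho\le r/2\},& f_1&=1\ \text{ on }\bar B_\Lambda\cap\{\varrho\ge3r/4\}.
\end{align*}
The Lipschitz constants of $g$ and $f_1$ will not enter the final estimate.

\smallskip\noindent\emph{The weight.} Consider the value function
\[
\Psi(t,y)=\inf_{h\in\cH}\Bigl\{\frac12\int_0^{1-t}|\dot h_s|^2ds+g(\zeta_{1-t}(y,h))\Bigr\}.
\]
We have $0\le\Psi\le E$, so only controls of energy at most $E$ matter.
Hence $\Psi$ is Lipschitz in $y$, uniformly in $t$. The dynamic programming identity reads
\[
\Psi(t,y)=\inf_h\Bigl\{\frac12\int_0^s|\dot h|^2+\Psi(t+s,\zeta_s(y,h))\Bigr\}.
\]
Since $|\zeta_s(y,h)-y|\le C\int_0^s(1+|\dot h|)$ and $v^2/2-C'v$ is bounded below for every $C'$, it
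shows that $\Psi$ is also Lipschitz in $t$.
At a point where $\Psi$ is differentiable, insert the constant control $\dot h^i=-A_i\Psi(t,y)$ and let $s\searrow0$.
This gives
\begin{equation}\label{hj}
\partial_t\Psi+A_0\Psi\ge\frac12\sum_{i=1}^d(A_i\Psi)^2\qquad\text{almost everywhere.}
\end{equation}
Moreover,
\begin{equation}\label{psi0}
\Psi(0,y)\ge E\qquad\text{if }|y-z|\le r^2 .
\end{equation}
Indeed, a control of energy at most $E$ steers such a point $y$ to within $Lr^2\le r/4$ of $\cR_E$, where $g=E$.

\smallskip\noindent\emph{The weighted estimate.}
The function $f(t,y)=\E[f_1(Z^\ve_{1-t}(y))]$ is smooth, is supported in $B_{\Lambda+1}$, and solves
$\partial_tf+A_0f+\frac{\ve^2}2\sum_iA_i^2f=0$. Put
\[
\nu=\ve^2(1+\ve^2),\qquad\Theta=\Psi/\nu,\qquad
\mathcal E(t)=\int_{\R^N}f(t,y)^2e^{2\Theta(t,y)}dy .
\]
The function $\mathcal E$ is Lipschitz. For almost every $t$, integration by parts gives
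\begin{align*}
\mathcal E'&=\int e^{2\Theta}\Bigl\{2f^2\partial_t\Theta-A_0(f^2)-\ve^2\sum_ifA_i^2f\Bigr\}\\
&=\int e^{2\Theta}\Bigl\{f^2(2\partial_t\Theta+2A_0\Theta+\dv A_0)
+\ve^2\sum_iA_if\,\bigl(A_if+f(2A_i\Theta+\dv A_i)\bigr)\Bigr\}\\
&\ge\int e^{2\Theta}f^2\Bigl\{2\partial_t\Theta+2A_0\Theta+\dv A_0
-\ve^2\sum_i\bigl(A_i\Theta+\tfrac12\dv A_i\bigr)^2\Bigr\}.
\end{align*}
The inequality $(s+s')^2\le(1+\ve^2)s^2+(1+\ve^{-2})s'^2$ shows that
\[
\ve^2\bigl(A_i\Theta+\tfrac12\dv A_i\bigr)^2\le\nu^{-1}(A_i\Psi)^2+\tfrac12(\dv A_i)^2 .
\]
By \eqref{hj}, the terms that contain $\Psi$ have a non-negative sum. Therefore
$\mathcal E'\ge-C\mathcal E$.
Since $g=0$ wherever $f_1\neq0$, we conclude that
\[
\mathcal E(0)\le e^C\mathcal E(1)=e^C\int f_1^2\le C .
\]

\smallskip\noindent\emph{Conclusion.}
By \eqref{psi0}, the integral of $f(0,\cdot)^2$ over the ball of radius $r^2$ about $z$ is at most
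$Ce^{-2E/\nu}$. Also $1/\nu\ge\ve^{-2}-1$. So this ball contains a point $y$ with
$f(0,y)\le Cr^{-N}e^{-E/\ve^2}$. The process started at $y$ stays in $\bar B_\Lambda$, and hence
\[
\mu\bigl(\varrho(Z^\ve_1(z))>r\bigr)\le f(0,y)+\mu\bigl(|Z^\ve_1(z)-Z^\ve_1(y)|>r/4\bigr).
\]
The last term is at most $Cr^q$, because
$\E|Z^\ve_1(z)-Z_1^\ve(y)|^q\le C|z-y|^q\le Cr^{2q}$.
\end{proof}

We apply this to an enlargement of \eqref{sde}. Fix $k\ge1$ and let
$Z^\ve=(X^\ve,\Gamma,u^0,\dots,u^k)\in\R^N$, where the $n\times n$ matrix $\Gamma$ and the vectors
$u^j\in\R^d$ start at $0$ and solve
\begin{gather*}
d\Gamma=\ve\sum_i(\nabla V_i\,\Gamma+\Gamma\,\nabla V_i^*)\circ dw^i
+\Bigl(\nabla V^\ve_0\,\Gamma+\Gamma\,(\nabla V_0^\ve)^*+\sum_iV_iV_i^*\Bigr)dt,\\
du^0=\ve\,dw,\qquad du^j=u^{j-1}dt\quad(1\le j\le k).
\end{gather*}
The coefficients are evaluated at $X^\ve$, and the sums run over $1\le i\le d$.
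By the usual formula for the Malliavin covariance, $\sigma_{Y^\ve}=\ve^2\,\Pi\Gamma_1\Pi^*$.
Also $(u^1_1,\dots,u^k_1)=M_k(\ve w)$, where
\[
M_k(w)=\Bigl(\int_0^1\frac{(1-t)^{j-1}}{(j-1)!}\,w_t\,dt\Bigr)_{1\le j\le k}.
\]
Let $\zeta^\ve(h)$ be the skeleton of this system, obtained by replacing $\ve\,dw$ with $dh$ and keeping the drift.
The corresponding components of $\zeta_1^\ve(h)$ are $\psi^\ve(h)$, $D\psi^\ve(h)D\psi^\ve(h)^*$ and $M_k(h)$.
Put $\cR^\ve_E=\{\zeta^\ve_1(h)\mid\|h\|^2/2\le E\}$.

\begin{co}\label{co.key}
For all $E,\eta>0$,
\[
\limsup_{\ve\searrow0}\ve^2\log\mu\bigl(\dist(Z_1^\ve,\cR_E^\ve)>e^{-\eta/\ve^2}\bigr)\le-E+N\eta .
\]
\end{co}

\begin{proof}
Choose $\Lambda$ so that all the paths $\zeta^\ve(h)$ with $0\le\ve\le1$ and energy at most $E$ stay in
$B_{\Lambda-2}$. Multiply the coefficients by a smooth function that equals $1$ on $B_{\Lambda-1}$ and
vanishes outside $B_\Lambda$.
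This does not change $\cR^\ve_E$, nor the process before it leaves $B_{\Lambda-1}$.
By the Freidlin--Wentzell upper bound for the truncated system, which follows from (R3) and (R5), the probability of
leaving is at most $e^{-(E-o(1))/\ve^2}$.
The truncated fields are bounded in $C^2$ uniformly in $\ve$.
Now apply Proposition \ref{pr.key} to them with $q\eta>E$.
\end{proof}

\subsection{Proof of the upper estimate}

In Steps 1 and 2 we show that, for every $\mathbf w\in G\Omega$ and every real $E<I_*(\mathbf w)$, there is an
open set $U\ni\mathbf w$ with
\begin{equation}\label{local}
\limsup_{\ve\searrow0}\ve^2\log\mu^\ve_{x,a}(U)\le-E .
\end{equation}
For $E\le0$ this follows from Lemma \ref{lm.ibp} with $G_\ve=1$, so let $E>0$.

\medskip\noindent{\bf [Step 1]} Suppose that $\mathbf w\notin\cL(\cH)$.
Choose $R$ so that $I_{\rm Sch}>E$ on $\{\Xi_{\mathbf w}\le2R\}$, and let $U=\{\Xi_{\mathbf w}<R\}$.
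Then $\mu^\ve_{x,a}(U)\le p^\ve_G(a)$ with $G=\chi(\Xi_{\mathbf w}(\ve\mathbf W)/R)$.
Lemma \ref{lm.ibp}, (R2) and (R3) give \eqref{local}.

\medskip\noindent{\bf [Step 2]} Suppose that $\mathbf w=\cL(h)$, and fix $E'\in(E,I_*(\mathbf w))$.
There are $k\ge1$ and $\delta>0$ such that, for all small $\ve$,
\begin{equation}\label{none}
\text{no $g\in\cM^\ve_\reg$ satisfies both $\|g\|^2/2\le E'$ and $|M_k(g)-M_k(h)|\le3\delta$.}
\end{equation}
Otherwise we would find $\ve_j\searrow0$ and $g_j\in\cM^{\ve_j}_\reg$, of energy at most $E'$, with
$|M_j(g_j)-M_j(h)|\le1/j$. Since polynomials are dense, $g_j\rightharpoonup h$, and so
$I_*(\mathbf w)\le E'$, which is false.

Let $U$ be the set of rough paths whose first level path $v$ satisfies $|M_k(v)-M_k(h)|<\delta$.
For $\eta>0$ put $s=e^{-\eta/\ve^2}$ and $r=s^2$, and define
\begin{gather*}
G_0=\chi\bigl(|M_k(\ve w)-M_k(h)|/\delta\bigr),\qquad
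G_1=G_0\,\chi(\det\sigma_{Y^\ve}/s),\\
G_2=(G_0-G_1)\,\chi(|Y^\ve-a|/r).
\end{gather*}
The last factor of $G_2$ multiplies the density by a function that equals $1$ at $a$. Hence
\[
\mu^\ve_{x,a}(U)\le p^\ve_{G_0}(a)=p^\ve_{G_1}(a)+p^\ve_{G_2}(a).
\]
Each derivative of $G_1$ or $G_2$ produces a factor of at most $1/r$. By (A2), both satisfy the
hypothesis of Lemma \ref{lm.ibp} with $\kappa=2l\eta$.

For every $q$ we have
$\mu(G_1\ne0)\le(2s)^q\|(\det\sigma_{Y^\ve})^{-1}\|_{L^q}^q$.
By (A2), it follows that $\ve^2\log p^\ve_{G_1}(a)\to-\infty$.

To treat $G_2$, we claim that for small $\ve$, up to a null set,
\begin{equation}\label{incl}
\{G_2\ne0\}\subset\{\dist(Z_1^\ve,\cR^\ve_E)>r\}.
\end{equation}
Suppose that $G_2\neq0$ and $\dist(Z_1^\ve,\cR^\ve_E)\le r$. Then some $g$ of energy at most $E$ satisfies
$|\zeta^\ve_1(g)-Z^\ve_1|\le2r$.
We also have $\det(\Pi\Gamma_1\Pi^*)\ge\det\sigma_{Y^\ve}>s$.
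The sets $\cR_E^\ve$ are bounded uniformly in $\ve$. Comparing components, we therefore obtain, with constants
independent of $\ve$ and $w$,
\begin{gather*}
|\psi^\ve(g)-a|\le4s^2,\qquad|M_k(g)-M_k(h)|\le2\delta+2s^2,\\
\det\bigl(D\psi^\ve(g)D\psi^\ve(g)^*\bigr)\ge s-Cs^2\ge s/2 .
\end{gather*}
The eigenvalues of the last matrix are bounded above, so the smallest one is at least $cs$ with $c>0$.
As $s^2\ll s$, Lemma \ref{lm.newton} provides $g'\in\cM^\ve_\reg$ with $\|g'-g\|\le Cs^{3/2}$.
For small $\ve$ this $g'$ contradicts \eqref{none}. This proves \eqref{incl}.

By \eqref{incl}, Corollary \ref{co.key} (with $2\eta$ in place of $\eta$) and Lemma \ref{lm.ibp},
\[
\limsup_{\ve\searrow0}\ve^2\log\mu^\ve_{x,a}(U)\le-E+2(N+l)\eta .
\]
Neither $U$ nor $N$ depends on $\eta$. Letting $\eta\searrow0$ gives \eqref{local}.

\medskip\noindent{\bf [Step 3]} By a finite covering, \eqref{local} gives the upper estimate for compact sets.
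It extends to closed sets once we have exponential tightness.
Take $\alpha'$ as in (R4), and let $\Xi'$ be $\Xi_{\mathbf 0}$ with $\alpha'$ in place of $\alpha$,
where $\mathbf 0$ is the trivial rough path.
The closure $K_R$ of $\{\Xi'\le2R\}$ is compact in $G\Omega$, and
$\mu^\ve_{x,a}(K_R^c)\le p^\ve_G(a)$ with $G=1-\chi(\Xi'(\ve\mathbf W)/R)$.
By Lemma \ref{lm.ibp},
\[
\limsup_{\ve\searrow0}\ve^2\log\mu^\ve_{x,a}(K_R^c)\le
\limsup_{\ve\searrow0}\ve^2\log\mu\bigl(\Xi'(\ve\mathbf W)\ge R\bigr).
\]
By (R3) for $\alpha'$, the right hand side tends to $-\infty$ as $R\to\infty$.
This completes the proof of Theorem \ref{tm.main} (i).

\section{Proof of Theorem \ref{tm.main} (ii)--(iv) and Corollary \ref{co.pin}}

For (ii), define $S^\ve(h)=h+\int_0^\cdot c^\ve(\phi^\ve_t(h))\,dt$.
This is a $C^1$ map of $\cH$ with $\psi^\ve=\psi\circ S^\ve$.
By the chain rule it sends $\cM^\ve_\reg$ into $\cM_\reg$.
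Moreover, $\|S^\ve(h)-h\|\to0$ uniformly on bounded sets. Hence $I_\reg\le I_*$, and (ii) follows.

For (iii), Proposition \ref{pr.dense} gives $I_\reg\le I$, and we know that $I\le I_*\le I_\reg$.

In both cases, applying the LDP to the whole space gives $\ve^2\log p^\ve(a)\to-\Lambda_\reg$.
This proves (iv) and the first assertion of Corollary \ref{co.pin}.

Finally, choose $\alpha$ and $m$ in \eqref{besov} with $\alpha-1/(4m)>\beta$.
Then $G\Omega$ embeds continuously in the $\beta$-H\"older rough path space.
By (R5), the pinned law is the image of $\hat\mu^\ve_{x,a}$ under the Lyons--It\^o map of $V_0,\dots,V_d$,
which is continuous and does not depend on $\ve$. The contraction principle finishes the proof.

\section{Counterexamples}

In this section $x=0$, $l=1$ and $a=0$.

\subsection{The relaxed rate function}

On $\R^3$, with coordinates $(y,u,v)$, take
\begin{equation}\label{exA}
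V_1=\partial_u,\quad V_2=\partial_v,\quad V_3=\sin^3u\;\partial_y,\quad
V_0^\ve=\bigl(\sin^2u+b(v)-\ve^2c(v)\bigr)\partial_y ,
\end{equation}
where $b$ and $c$ are smooth and supported in $[0,1]$.
The brackets of $V_1,V_2,V_3$ of length at most four span everywhere.
For $b=c=0$ this is a bounded version of the system in \cite[Section 2]{al}; the phenomenon it exhibits goes back to
\cite{bal}.

Let $b=c=0$, and write $s=\sin h^1$. Then $\psi(h)=\int s^2dt+\int s^3dh^3$.
Its derivative vanishes if $s\equiv0$, and is non-zero otherwise. For $h\in\cM_\reg$,
\[
0<\|s\|_{L^2}^2\le\|s\|_\infty^2\|s\|_{L^2}\|h^3\|
\le2\|s\|_{L^2}^2\|h^1\|\|h^3\|\le\|s\|_{L^2}^2\|h\|^2 .
\]
Thus $\Lambda_\reg\ge1/2$, although $I(\mathbf 0)=0$.

Conversely, any $h^1$ with $s\not\equiv0$ gives an element of $\cM_\reg$ on setting $h^2=0$ and
$\dot h^3=-s^3\int s^2/\int s^6$. This works for all $b$ and $c$.
Take $h^1_t=\rho\sin(\pi t/\rho^2)$ for $t\le\rho^2$, and $h^1_t=0$ afterwards.
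The resulting controls are bounded in $\cH$, and their derivatives are supported in $[0,\rho^2]$.
They converge weakly to $0$ as $\rho\searrow0$. Hence $1/2\le I_\reg(\mathbf 0)<\infty$ when $b=c=0$.

\subsection{Proof of Theorem \ref{tm.no}}

For (i) we use \eqref{exA}. For (ii) we use the following fields on $\R^4$, with coordinates $(y,u,v,\tau)$:
\begin{equation}\label{exB}
V_1=\partial_u,\quad V_2=\partial_v,\quad
\hat V_0=\bigl(\sin^2u+b(v)-c(v)\sin\tau\bigr)\partial_y+(2+\sin v)\partial_\tau .
\end{equation}
Bracketing $\hat V_0$ repeatedly with $V_1$ produces $\partial_y$. Bracketing it with $V_2$ produces $\partial_\tau$
modulo $\partial_y$. So the weak H\"ormander condition holds everywhere.

Let $\mathcal X$ be the set of pairs $(b,c)$ of non-negative smooth functions supported in $[0,1]$.
It is a complete metric space for the $C^\infty$ topology. We will show that a generic pair gives the desired example.

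In \eqref{exA} we have $Y^\ve=S^\ve-T^\ve$, where
\[
S^\ve=\int_0^1\sin^2(\ve w^1_t)\,dt+\ve\int_0^1\sin^3(\ve w^1_t)\,dw^3_t,\qquad
T^\ve=\int_0^1(\ve^2c-b)(\ve w_t^2)\,dt .
\]
In \eqref{exB} we have $Y^\ve=\ve^2(S^\ve-T^\ve)$, where
\[
S^\ve=\int_0^1\sin^2(\ve w^1_t)\,dt,\qquad
T^\ve=\int_0^1\bigl(c(\ve w^2_t)\sin\tau_t-b(\ve w_t^2)\bigr)dt,
\]
and $\tau$ is a functional of $w^2$ with $\ve^2t\le\tau_t\le3\ve^2$.

In both cases $S^\ve$ is independent of $T^\ve$ and does not involve $(b,c)$.
It is non-degenerate, being a multiple of $Y^\ve$ for $b=c=0$, so it has a bounded continuous density $\pi^\ve$.
Therefore $p^\ve(0)=\E[\pi^\ve(T^\ve)]$, up to a factor $\ve^{-2}$ in the second case.
In particular, $p^\ve(0)$ is a continuous function on $\mathcal X$ for each $\ve$.

\smallskip\noindent\emph{A dense set of pairs with small density.}
Suppose that $b\ge\delta c$ for some $\delta>0$. Such pairs are dense, since we may replace $b$ by $b+\delta c$.
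For small $\ve$ we then have $T^\ve\le0$.
In \eqref{exB} this gives $p^\ve(0)=0$.
In \eqref{exA}, conditionally on $w^1$, the variable $S^\ve$ is Gaussian with non-negative mean.
So $\pi^\ve$ is non-decreasing on $(-\infty,0]$, and $p^\ve(0)\le\pi^\ve(0)$.
Corollary \ref{co.pin} and Section 8.1 apply to $\pi^\ve(0)$. In both cases we obtain
\begin{equation}\label{small}
\limsup_{\ve\searrow0}\ve^2\log p^\ve(0)\le-1/2 .
\end{equation}

\smallskip\noindent\emph{A dense set of pairs with large density.}
Suppose that $b=0$ on $[0,\rho]$ and $c(v_0)>0$, where $0<v_0<\rho<1/4$.
Such pairs are dense: $b$ and $c$ are flat at $0$, so we may cut them off near $0$ and add a small bump to $c$.
Put $\gamma=c(v_0)/4$ and consider the open set of paths
\[
O=\Bigl\{v\ \Big|\ \sup_tv_t<\rho,\ \int_{1/2}^1c(v_t)\,dt>\gamma\Bigr\}.
\]
It contains the path $v_0\min(2t,1)$, whose energy is $v_0^2<1/16$.
By Schilder's theorem, $\liminf\ve^2\log\mu(\ve w^2\in O)\ge-1/16$.
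On this event, for $\ve\le1/2$, the variable $\ve^{-2}T^\ve$ lies in the compact interval
$K=[\gamma/4,3\|c\|_\infty]\subset(0,\infty)$.

Now $\ve^{-2}S^\ve\to Q:=\int_0^1(w^1_t)^2dt$ in $\D_\infty$.
We can write $Q=\sum_j\lambda_j\xi_j^2$, with infinitely many $\lambda_j>0$ and independent standard Gaussian variables $\xi_j$.
Hence $Q$ is non-degenerate and its density is positive on $(0,\infty)$.
By Lemma \ref{lm.lsc}, $\ve^2\pi^\ve(\ve^2s)$ is bounded below by a positive constant for $s\in K$ and small $\ve$.
Therefore
\begin{equation}\label{large}
\liminf_{\ve\searrow0}\ve^2\log p^\ve(0)\ge-1/16 .
\end{equation}

\smallskip\noindent\emph{Conclusion.}
For $j\ge1$, consider the pairs for which $p^\ve(0)<e^{-1/(4\ve^2)}$ for some $\ve<1/j$, and the pairs for which
$p^\ve(0)>e^{-1/(8\ve^2)}$ for some $\ve<1/j$.
Both sets are open, and they are dense by \eqref{small} and \eqref{large}.
By Baire's theorem some pair lies in all of them. For this pair,
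\[
\liminf_{\ve\searrow0}\ve^2\log p^\ve(0)\le-\frac14<-\frac18\le\limsup_{\ve\searrow0}\ve^2\log p^\ve(0).
\]
The whole space is open and closed, so $\{\mu^\ve_{x,a}\}$ satisfies no LDP.

It remains to consider the normalized measures in \eqref{exA}.
By Section 8.1 there is $h\in\cM_\reg$, and all three rate functions equal $\|h\|^2/2$ at $\cL(h)$.
Let $U_R$ be the ball of radius $R$ about $\cL(h)$.
By Theorem \ref{tm.main} (i), the upper and lower limits in $\ve$ of $\ve^2\log\mu^\ve_{x,a}(U_R)$ both tend to
$-\|h\|^2/2$ as $R\searrow0$.
If $\{\hat\mu^\ve_{x,a}\}$ satisfied an LDP, the upper and lower limits of $\ve^2\log\hat\mu^\ve_{x,a}(U_R)$ would also
tend to a common value. This value is finite, because $\limsup\ve^2\log p^\ve(0)\le0$.
The difference of the two quantities is $\ve^2\log p^\ve(0)$, which would then converge. This is a contradiction. \qed

\subsection{Sharpness of (A2)}

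Let $f(u)=e^{-1/|u|}$ with $f(0)=0$, and consider
\[
dX^{\ve,1}=\ve f(X^{\ve,2})\,dw^1,\qquad dX^{\ve,2}=\ve\,dw^2 .
\]
The Sobolev norms of $Y^\ve=X_1^{\ve,1}$ are bounded. Its Malliavin covariance is at least
$\Sigma=\ve^2\int_0^1f(\ve w^2_t)^2dt$.
Let $M$ be the supremum norm of $w^2$ and $H$ its $1/3$-H\"older seminorm.
Then $|w^2|\ge M/2$ on an interval of length $(M/2H)^3$, so that
$\Sigma\ge\ve^2(M/2H)^3e^{-4/(\ve M)}$.
Recall that $\log\mu(M\le t)\sim-\pi^2/(8t^2)$ as $t\searrow0$.
It follows that $\|\Sigma^{-1}\|_{L^q}\le e^{C_q/\ve^2}$ for small $\ve$.
Thus (A2) holds with ``$<\infty$'' in place of ``$\le0$''.

On the other hand, for every $t>0$,
\[
p^\ve(0)=\E[(2\pi\Sigma)^{-1/2}]\ge(2\pi)^{-1/2}e^{1/(\ve t)}\mu(M\le t).
\]
The choice $t=\pi^2\ve/4$ gives $\liminf\ve^2\log p^\ve(0)\ge2/\pi^2>0$.
Hence the upper estimate of Theorem \ref{tm.main} fails for the whole space.

\end{document}
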